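\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}

\title{An Improved Approximation Algorithm for\\ the Metric 2-Peripatetic Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic approximation algorithm with ratio $81/44<1.841$ for the metric $2$-peripatetic salesman problem, which asks for two edge-disjoint Hamiltonian cycles of minimum total cost. The best previous ratio was $2$. It was obtained by Ageev and Pyatkin in 2007 by doubling two edge-disjoint spanning trees. We show that one of the two doublings can be replaced by a parity correction. Our guarantee holds relative to the natural linear programming relaxation.
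\end{abstract}

\section{Introduction}

An instance of the $m$-peripatetic salesman problem ($m$-PSP) is a complete graph on $n\ge 2m+1$ vertices with nonnegative edge costs. The task is to find $m$ pairwise edge-disjoint Hamiltonian cycles, or \emph{tours}, of minimum total cost. The problem was introduced by Krarup~\cite{Kra75}, and $m=1$ is the traveling salesman problem (TSP). Already for $m=2$ it is NP-hard, and with arbitrary costs it has no constant-factor approximation unless $\mathrm{P}=\mathrm{NP}$ (see~\cite{AP08}). We consider the \emph{metric} $2$-PSP, in which the costs obey the triangle inequality.

For metric TSP, doubling a minimum spanning tree gives ratio $2$. Christofides~\cite{Chr76} and Serdyukov~\cite{Ser78} lowered this to $3/2$ by correcting the parities of the tree with a matching. For metric $2$-PSP, Baburin, Gimadi and Korkishko~\cite{BGK04} obtained ratio $9/4+\varepsilon$ by deriving both tours from one approximate TSP tour; see also~\cite{DPW09}. Ageev and Pyatkin~\cite{AP08} then reached ratio $2$. They compute a cheapest pair of edge-disjoint spanning trees, a lower bound studied by De Kort~\cite{DK91}, and turn it into two disjoint tours at twice the cost. More recently, de Berg, L\'opez Mart\'inez and Spieksma~\cite{BLS25} compared the cost of two disjoint tours with that of one optimal tour.

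To our knowledge the ratio of Ageev and Pyatkin has not been improved. Thus $2$-PSP has remained at the tree-doubling stage, and it was open whether the factor $2$ can be beaten. We show that it can.

\begin{theorem}\label{thm:main}
Metric $2$-PSP has a deterministic polynomial time $\frac{81}{44}$-approximation algorithm. More precisely, if $n\ge10$ and $x$ is any feasible solution of the relaxation~\eqref{eq:lp} below, then two edge-disjoint tours of total cost at most $\frac{81}{44}\,c(x)$ can be found in polynomial time.
\end{theorem}

In particular, the integrality gap of~\eqref{eq:lp} is at most $81/44$ for $n\ge10$. Every simple $4$-regular $4$-edge-connected spanning subgraph is feasible for~\eqref{eq:lp}, and the union of two disjoint tours is such a subgraph. So the same algorithm approximates the cheapest subgraph of this kind within $81/44$. We do not treat $m\ge3$, and we do not know whether ratio $3/2$ is attainable for $m=2$.

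\subsection{Overview of algorithm}

Parity correction is cheaper than doubling, but it leaves little choice. A tree plus a matching may contain long paths of degree two vertices, and a shortcut tour has to follow them. If both tours are built this way, there is no evident method of keeping them apart. A doubled tree, on the other hand, can be shortcut in very many ways.

We therefore build the first tour $H$ by parity correction and the second by doubling a tree $T$. As in~\cite{AP08}, the second tour is obtained by choosing the shortcuts with care. Our main observation is that this succeeds however many edges $H$ and $T$ share, subject to one local condition: $H$ must enter each pendant subtree of $T$ with two or three vertices at least twice.

To meet this condition cheaply, we round the relaxation to a graph $B$ that contains two disjoint spanning trees and has minimum degree at least three. One of the trees is $T$, and the rest of $B$ is the starting point for $H$. The degree bound leaves three edges of $B\setminus T$ on the boundary of each small pendant subtree, and the parity correction supplies a fourth. The only exceptions are certain triangles, which we repair with an edge cover.

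\section{Our Algorithm}

Let $(V,E)$ be the complete graph and $c:E\to\R_{\ge0}$ the metric. For $S\subseteq V$, let $E(S)$ be the set of edges with both ends in $S$ and $\delta(S)$ the set of edges with exactly one end in $S$. An edge \emph{meets} $S$ if it lies in $E(S)\cup\delta(S)$. For a multiset $F$ of edges, $c(F)$ is its cost and $d_F(S)$ is the number of its edges in $\delta(S)$, both counted with multiplicity. We write $F+F'$ for the multiset union. For $x\in\R^E$ and $F\subseteq E$ we put $x(F)=\sum_{e\in F}x_e$ and $c(x)=\sum_e c_ex_e$. We identify a multigraph on $V$ with its multiset of edges, and call it \emph{Eulerian} if it connects $V$ and all its degrees are even.

Instances with at most nine vertices can be solved exactly by enumeration.

\begin{assumption}
From now on, $n=|V|\ge10$.
\end{assumption}

\subsection{Linear programming relaxation}

The union of two edge-disjoint tours is feasible for the following linear program, which can be solved in polynomial time by the ellipsoid method.
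\begin{equation}\label{eq:lp}
\begin{aligned}
\min\quad & c(x)\\
\text{s.t.}\quad & x(\delta(v))=4 && \forall\, v\in V,\\
& x(\delta(S))\ge4 && \forall\, \emptyset\ne S\subsetneq V,\\
& 0\le x_e\le1 && \forall\, e\in E.
\end{aligned}
\end{equation}
We fix a feasible solution $x$ for the rest of the paper.

\begin{fact}\label{fact:six}
If $|Q|=3$, then $x(\delta(Q))\ge6$.
\end{fact}
\begin{proof}
We have $x(\delta(Q))=12-2x(E(Q))$, and $E(Q)$ has three edges.
\end{proof}

\subsection{Joins and edge covers}

For a set $O\subseteq V$ of even size, an \emph{$O$-join} is an edge set whose odd degree vertices are exactly those of $O$.

\begin{proposition}[Edmonds and Johnson~\cite{EJ73}]\label{prop:join}
Let $z\in\R^E_{\ge0}$ satisfy $z(\delta(S))\ge1$ whenever $|S\cap O|$ is odd. Then a minimum cost $O$-join, which can be found in polynomial time, costs at most $c(z)$.
\end{proposition}

The vector $x/4$ satisfies this hypothesis for every $O$. So, as in Wolsey's analysis of Christofides' algorithm~\cite{Wol80}, we get the following.

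\begin{fact}\label{fact:join}
For every $O$ of even size, a minimum cost $O$-join costs at most $c(x)/4$.
\end{fact}

We also need the description of the edge cover polytope.

\begin{proposition}[see {\cite[Chapter 27]{Sch03}}]\label{prop:cover}
Consider a loopless multigraph with nonnegative edge costs. Let $z$ assign values in $[0,1]$ to its edges so that, for every vertex set $W$, the edges meeting $W$ have total value at least $\lceil |W|/2\rceil$. Then a minimum cost edge cover, which can be found in polynomial time, costs at most $c(z)$.
\end{proposition}

\subsection{Description of Algorithm}

The algorithm keeps track of two kinds of small vertex sets.

\begin{definition}[Branches and pendant sets]
A \textbf{branch} of a spanning tree $T$ is a set $X\subseteq V$ with $d_T(X)=1$. Equivalently, it is the vertex set of a component of $T-e$ for some $e\in T$. A \textbf{pendant set} of $T$ is a branch with two or three vertices.
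\end{definition}

\begin{definition}[Thin sets]
Given $B\subseteq E$, a set $Q\subseteq V$ is \textbf{thin} if $|Q|\in\{2,3\}$ and $d_B(Q)\le3$.
\end{definition}

Algorithm~\ref{alg} lists the steps. The lemmas it refers to are proved below, and each proof gives a polynomial time procedure.

\begin{algorithm}[ht]
\caption{Algorithm for metric $2$-PSP}\label{alg}
\begin{algorithmic}[1]
\State Round $x$ to a set $B\subseteq E$ of minimum degree at least $3$ that contains two disjoint spanning trees (Lemma~\ref{lem:base}).
\State Choose disjoint spanning trees $T_1,T_2\subseteq B$ so that no thin set is pendant in $T_2$ (Lemma~\ref{lem:align}).
\State Let $C_1$ be a cheapest edge set with $d_{C_1}(Q)\ge1$ for all thin $Q$ (Lemma~\ref{lem:cover}), and let $C_2=\emptyset$.
\For{$i=1,2$}
\State Set $R_i=(B\setminus T_i)+C_i$, and let $J_i$ be a minimum cost join for its odd degree vertices.
\State Shortcut $R_i+J_i$ to a tour $H_i$ with $d_{H_i}(Q)\ge4$ for all pendant sets $Q$ of $T_i$ (Lemma~\ref{lem:first}).
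\State Shortcut $T_i+T_i$ to a tour $H_i'$ disjoint from $H_i$ (Lemma~\ref{lem:second}).
\EndFor
\State Return the cheaper of the pairs $(H_1,H_1')$ and $(H_2,H_2')$.
\end{algorithmic}
\end{algorithm}

\section{Tools}

In this section we construct $B$ and describe its thin sets.

\subsection{Two trees with degree lower bounds}

The next lemma is an application of the theorem of Kir\'aly, Lau and Singh on degree bounded matroids~\cite{KLS12}. We repeat their iterative relaxation argument in this special case, since we want the bound relative to $x$. The facts about matroids that we use can be found in~\cite[Chapters 39--42]{Sch03}.

\begin{lemma}\label{lem:base}
In polynomial time one can find $B\subseteq E$ such that $c(B)\le c(x)$, every vertex has degree at least $3$ in $B$, and $B$ contains two edge-disjoint spanning trees.
\end{lemma}
\begin{proof}
Let $M_0$ be the union of two copies of the graphic matroid of $(V,E)$. Its rank function is
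\[
r(S)=\min_{A\subseteq S}\big(|S\setminus A|+2(n-\kappa(A))\big),
\]
where $\kappa(A)$ is the number of components of $(V,A)$. We have $r(E)=2n-2$, and the spanning sets of $M_0$ are the edge sets containing two disjoint spanning trees. Those with exactly $2n$ edges are the bases of a matroid $M$, namely the dual of a truncation of the dual of $M_0$. The base polytope of $M$ is
\[
P(M)=\big\{y\in[0,1]^E:\ y(E)=2n,\ \ y(E\setminus S)\ge r(E)-r(S)\ \ \forall\, S\subseteq E\big\}.
\]

We first check that $x\in P(M)$. The degree constraints give $x(E)=2n$. Let $S\subseteq E$, and let $A$ attain the minimum in the formula for $r(S)$. If $\kappa(A)\ge2$, summing the cut constraints over the components of $A$ gives $x(E\setminus A)\ge2\kappa(A)$. So $x(E\setminus A)\ge2(\kappa(A)-1)$ in all cases, and
\[
x(E\setminus S)\ge x(E\setminus A)-|S\setminus A|\ge 2(\kappa(A)-1)-|S\setminus A|=r(E)-r(S).
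\]

Now start with $W=V$ and repeat the following round. Find an optimal vertex $y$ of
\[
\min\{c(y):\ y\in P(M),\ \ y(\delta(v))\ge4\ \ \forall\, v\in W\},
\]
subject to the coordinates fixed in earlier rounds. If $y$ is integral, stop and let $B$ be its support. Otherwise fix all integral coordinates of $y$, and remove from $W$ every vertex with at least three incident edges of value $1$. The solution of one round is feasible in the next, so $c(B)\le c(x)$. The set $B$ is a basis of $M$, and every vertex has degree at least $3$ in it.

It remains to show that a round with non-integral $y$ removes a vertex from $W$. Suppose it does not, and let $F=\{e:0<y_e<1\}$. Then $y(\delta(v)\cap F)\ge2$ for all $v\in W$. The sets whose rank inequality in $M$ is tight at $y$ are closed under union and intersection, and a maximal chain of them spans all their incidence vectors. Intersecting this chain with $F$ gives sets
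\[
\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_k=F
\]
with every $y(S_j)$ an integer. Since $y$ is a vertex, there is $W'\subseteq W$ such that the incidence vectors of $S_1,\dots,S_k$ and of $\delta(v)\cap F$, for $v\in W'$, form a basis of $\R^F$. In particular $k+|W'|=|F|$.

For each $j$, the sum of $1-y_e$ over $S_j\setminus S_{j-1}$ is a positive integer. Hence $k\le|F|-y(F)$. Also
\[
2|W'|\le\sum_{v\in W'}y(\delta(v)\cap F)\le2y(F).
\]
Equality must hold throughout, so both ends of every edge of $F$ lie in $W'$. The vectors of the sets $\delta(v)\cap F$ then sum to twice the vector of $S_k$. This contradicts linear independence.
\end{proof}

\subsection{Thin sets}

From now on $B$ is the set given by Lemma~\ref{lem:base}, and thin sets are taken with respect to $B$. If $X\subsetneq V$, a spanning tree has at most $n-|X|-1$ edges inside $V\setminus X$. This gives the following.

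\begin{fact}\label{fact:meet}
Every spanning tree has at least $|X|$ edges that meet a given set $X\subsetneq V$. Hence at least $2|X|$ edges of $B$ meet $X$.
\end{fact}

\begin{lemma}\label{lem:thin}
Every thin set induces a triangle in $B$, and its three vertices have degree $3$ in $B$. Distinct thin sets are disjoint, and no edge of $B$ joins two of them.
\end{lemma}
\begin{proof}
Since $B$ is simple and has minimum degree at least $3$, we have $d_B(Q)\ge3|Q|-|Q|(|Q|-1)$. The right-hand side is $4$ for $|Q|=2$ and $3$ for $|Q|=3$. So a thin set has three vertices and attains equality. This proves the first statement, and shows that exactly six edges of $B$ meet a thin set.

Let $Q\ne Q'$ be thin and put $X=Q\cup Q'$. As $n\ge10$, we have $X\ne V$. Suppose the two triangles share a vertex. That vertex has degree $3$, so they share an edge and $|X|=4$. The degrees in $X$ sum to $12$ and $B$ has at least five edges inside $X$, so at most $7$ edges of $B$ meet $X$. If instead the triangles are disjoint and an edge of $B$ joins them, then $|X|=6$ and at most $11$ edges of $B$ meet $X$. Both cases contradict Fact~\ref{fact:meet}.
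\end{proof}

\begin{lemma}\label{lem:align}
In polynomial time one can find disjoint spanning trees $T_1,T_2\subseteq B$ such that $d_{T_2}(Q)=2$ for every thin set $Q$.
\end{lemma}
\begin{proof}
Use the matroid union algorithm to find any two disjoint spanning trees $T_1,T_2\subseteq B$. Let $Q$ be thin. By Fact~\ref{fact:meet}, each tree has exactly three of the six edges of $B$ that meet $Q$. Each tree therefore consists of a spanning tree of $V\setminus Q$ and three edges that attach the vertices of $Q$ to $V\setminus Q$. Exchanging these two triples of edges again gives two disjoint spanning trees.

A tree cannot contain the whole triangle, so one triple has one edge inside $Q$ and two edges in $\delta(Q)$. We give this triple to $T_2$. By Lemma~\ref{lem:thin} no edge of $B$ meets two thin sets, so we can do this for each thin set in turn without affecting the others.
\end{proof}

\section{Overview of Analysis}

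The following theorem converts a tree and a connected multigraph into two disjoint tours. The tree and the multigraph are allowed to share edges.

\begin{theorem}\label{thm:convert}
Let $T$ be a spanning tree. Let $R$ be a connected multigraph on $V$ with $d_R(Q)\ge3$ for every pendant set $Q$ of $T$. Then one can find in polynomial time two edge-disjoint tours of total cost at most
\[
2c(T)+c(R)+c(x)/4.
\]
\end{theorem}

To see why pendant sets matter, note that a tour $H$ satisfies
\begin{equation}\label{eq:inside}
d_H(Q)=2|Q|-2|H\cap E(Q)|.
\end{equation}
A tour obtained by shortcutting the doubled tree has $d(Q)=2$ for a pendant set $Q$, so it uses $|Q|-1$ edges inside $Q$. This leaves at most $|Q|-2$ such edges for the other tour, because $|Q|\le3$. By~\eqref{eq:inside}, the other tour must cross $\delta(Q)$ at least four times. In Section~\ref{sec:shortcut} we show that this necessary condition is also sufficient, and that it can be preserved while shortcutting.

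If there are no thin sets, Theorem~\ref{thm:convert} applies to $R=B\setminus T$, where $T$ is the cheaper of the two trees. This gives ratio $\frac32+\frac14=\frac74$. A thin set that is pendant in $T$ needs one more boundary edge, and two thin sets may share such an edge. Lemma~\ref{lem:align} ensures that these extra edges are needed for only one of the two choices of $T$. On average we then pay half of their cost, and Section~\ref{sec:main} bounds this half by $c(x)/11$.

\section{Shortcutting lemmas}\label{sec:shortcut}

We prove one lemma for each tour and then deduce Theorem~\ref{thm:convert}. Recall that a family of sets is \emph{laminar} if any two of its members are nested or disjoint.

\begin{lemma}[First tour lemma]\label{lem:first}
Let $\cP$ be a laminar family of subsets of $V$, each of size between $2$ and $n-2$. Let $G$ be an Eulerian multigraph with $d_G(Q)\ge4$ for all $Q\in\cP$. Then one can find in polynomial time a tour $H$ with $c(H)\le c(G)$ and $d_H(Q)\ge4$ for all $Q\in\cP$.
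\end{lemma}
\begin{proof}
To \emph{split off} two edges $va,vb$ is to replace them by $ab$, or simply to delete them if $a=b$. This keeps all degrees even, reduces the number of edges, and does not increase the cost. For $X\subseteq V\setminus\{v\}$, it lowers $d_G(X)$ by $2$ if $a,b\in X$, and leaves it unchanged otherwise. We show that at any vertex $v$ of degree at least $4$, some pair of edges can be split off so that the hypotheses on $G$ continue to hold. Repeating this ends in a connected $2$-regular multigraph, which is the required tour.

For each $Q\in\cP$ with $d_G(Q)=4$, take the one of $Q$ and $V\setminus Q$ that does not contain $v$. These sets form a laminar family $\cX$. Call two edges at $v$ \emph{equivalent} if they are the same edge or their other ends lie in a common member of $\cX$. By laminarity this is an equivalence relation. All cuts of $G$ have even size, so splitting off two inequivalent edges preserves $d_G(Q)\ge4$ for all $Q\in\cP$.

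There are at least two equivalence classes. Otherwise some $X\in\cX$ contains all neighbors of $v$, and then $d_G(X\cup\{v\})=4-d_G(\{v\})\le0$. This is impossible, since $G$ is connected and $|X|\le n-2$. Let $e$ be an edge in a smallest class. Since $v$ has degree at least $4$, there are two further edges $f,g$ at $v$, neither equivalent to $e$.

Suppose that splitting off $e,f$ disconnects $G$. Then $e$ and $f$ are the only edges leaving some set $X\subseteq V\setminus\{v\}$ that contains their other ends. Such a set is a union of components of $G-v$. Let $Z$ be the component of $G-v$ containing the other end of $e$. Then every edge leaving $Z$ belongs to $\{e,f\}$. If splitting off $e,g$ also disconnects $G$, then every edge leaving $Z$ belongs to $\{e,g\}$ as well. This gives $d_G(Z)=1$, which is impossible. So one of the two pairs keeps $G$ connected.
\end{proof}

\begin{lemma}[Second tour lemma]\label{lem:second}
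Let $T$ be a spanning tree and let $H$ be a tour with $d_H(Q)\ge4$ for every pendant set $Q$ of $T$. Then one can find in polynomial time a tour $H'$ with $H'\cap H=\emptyset$ and $c(H')\le2c(T)$.
\end{lemma}

We fix $T$ and $H$ as in the statement and prepare the proof in a few steps. Call an edge \emph{free} if it is not in $H$, and let $N(z)$ be the pair of neighbors of $z$ in $H$. Since $H$ has no cycle of length $3$ or $4$, the pair $N(z)$ is always a free edge, and $N(z)=N(z')$ implies $z=z'$.

Two disjoint pairs of vertices $e,f$ are \emph{blocked} if $N(z)=f$ for some $z\in e$, or $N(z)=e$ for some $z\in f$.

\begin{fact}\label{fact:pairs}
Let $e$ and $f$ be disjoint pairs of vertices.
\begin{enumerate}
\item[(a)] At least one of the four edges between $e$ and $f$ is free.
\item[(b)] If $e,f$ are not blocked, then there is a perfect matching between them with both edges free.
\item[(c)] If $e\in H$, then $e,f$ are not blocked.
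\end{enumerate}
\end{fact}
\begin{proof}
Part (a) holds because $H$ has no $4$-cycle. In (b), the edges of $H$ between $e$ and $f$ form a matching. They lie in one of the two perfect matchings, so the other one is free. In (c), each vertex of $e$ has a neighbor in $e$ and hence at most one in $f$. Also $e\ne N(z)$ for all $z$, because $e$ is not free.
\end{proof}

A \emph{free path} is a path all of whose edges are free; a single vertex is allowed. To \emph{chain} a collection of vertex-disjoint free paths is to order and orient them, and to join consecutive ones end to end by free edges. We call the joining edges \emph{junctions}.

\begin{lemma}\label{lem:chain}
Any $k\ge3$ vertex-disjoint free paths with at least four vertices in total can be chained.
\end{lemma}
\begin{proof}
If $k\ge4$, pick one end from each of three paths. These ends do not form a triangle in $H$, so two of the paths can be joined by a free edge. This reduces $k$ by one, and so we may assume $k=3$.

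One of the three paths, say $P$, has distinct ends $s,t$. Let $a$ and $b$ be ends of the other two paths, one from each. If $ab$ is free, join these two paths by $ab$. The resulting path has two distinct ends, and Fact~\ref{fact:pairs}(a) joins it to $P$. If $ab\in H$, then parts (b) and (c) give a free perfect matching between $\{a,b\}$ and $\{s,t\}$. It chains the three paths with $P$ in the middle.
\end{proof}

Let $X$ be a branch of $T$. Its \emph{top} is the vertex $u\in X$ on the unique edge of $T$ leaving $X$. Its \emph{children} are the vertex sets of the components of $T[X]-u$. The children are again branches.

\begin{definition}[Good paths]
A \textbf{good path} of a branch $X$ is a path obtained by chaining the top of $X$, viewed as a one-vertex path, with one good path of each child of $X$.
\end{definition}

A good path of $X$ is free and has vertex set $X$. The children of $X$, their children, and so on, all occupy consecutive segments of it.

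\begin{fact}\label{fact:reopen}
Let $X$ be a branch with $|X|\ge3$, and let $P$ be a good path of $X$ whose pair of ends is $e$. If $e$ is a free edge, then $X$ has a good path whose pair of ends is different from $e$.
\end{fact}
\begin{proof}
The branch $X$ has a child, so the chaining that forms $P$ has a junction $e'$. Since $P$ has at least three vertices, $e'\ne e$. Adding $e$ to $P$ and deleting $e'$ chains the same paths in a rotated order. The new pair of ends is $e'$.
\end{proof}

\begin{lemma}\label{lem:good}
Every branch of $T$ has a good path.
\end{lemma}
\begin{proof}
We use induction on the size of the branch $X$. Let $u$ be its top. There is nothing to prove if $|X|=1$.

If $|X|\in\{2,3\}$, then $X$ is pendant, and by~\eqref{eq:inside} the tour $H$ has at most $|X|-2$ edges inside $X$. For $|X|=2$ the edge inside $X$ is therefore free. For $|X|=3$ at least two of the three edges inside $X$ are free. If $X$ has two children, they are single vertices, and two free edges form a good path. If $X$ has one child, then $u$ has a free edge to one of the two ends of the good path of that child.

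Let $|X|\ge4$. If $X$ has at least two children, apply Lemma~\ref{lem:chain}. Otherwise its only child has at least three vertices. Take a good path of the child, with pair of ends $e$. If $e=N(u)$, then $e$ is free, and Fact~\ref{fact:reopen} gives another good path with a different pair of ends. So we may assume $e\ne N(u)$, and then $u$ can be attached to one end by a free edge.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
We construct a tour $H'$ of free edges in which, for each edge of $T$, one of its two branches is a consecutive segment. Then $H'$ crosses each fundamental cut of $T$ exactly twice. By the triangle inequality, an edge costs at most the path in $T$ between its ends. Summing over the edges of $H'$ gives $c(H')\le2c(T)$. There are two cases.

\medskip\noindent
\textbf{Case (i): some edge of $T$ has branches $X,Y$ with $|X|,|Y|\ge3$.}
It suffices to find good paths of $X$ and $Y$ whose pairs of ends are not blocked. Fact~\ref{fact:pairs}(b) then closes them into the required tour.

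Take any good paths of $X$ and $Y$, with pairs of ends $e_1$ and $f_1$, and suppose that these are blocked. By Fact~\ref{fact:pairs}(c), both $e_1$ and $f_1$ are free. Fact~\ref{fact:reopen} gives good paths of $X$ and $Y$ with pairs of ends $e_2\ne e_1$ and $f_2\ne f_1$. Assume for contradiction that $e_i,f_j$ are blocked for all $i,j\in\{1,2\}$. We claim that
\begin{equation}\label{eq:common}
\text{if } z\in e_i \text{ and } N(z)=f_j,\text{ then } z\in e_1\cap e_2.
\end{equation}
Indeed, let $i'=3-i$. The pairs $e_{i'},f_j$ are blocked. One possibility is that some $z'\in e_{i'}$ has $N(z')=f_j$, and then $z'=z$. The other is that some $y\in f_j$ has $N(y)=e_{i'}$, and then $z\in N(y)=e_{i'}$. This proves~\eqref{eq:common}.

Exchanging $X$ and $Y$ if necessary, we may assume that some $z\in e_1$ has $N(z)=f_1$. By~\eqref{eq:common}, $z$ is the unique common vertex of $e_1$ and $e_2$. No vertex of $e_1\cup e_2$ has neighborhood $f_2$, since by~\eqref{eq:common} that vertex would be $z$. Because $e_1,f_2$ and $e_2,f_2$ are blocked, there must be $y_1,y_2\in f_2$ with $N(y_1)=e_1$ and $N(y_2)=e_2$. These two vertices are distinct, and both are adjacent to $z$ in $H$. Hence $N(z)=f_2\ne f_1$, a contradiction.

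\medskip\noindent
\textbf{Case (ii): every edge of $T$ has a branch with at most two vertices.}
Direct each edge of $T$ toward its larger branch, and let $u$ be a vertex with no outgoing edge. Every component of $T-u$ has at most two vertices. Since $n\ge10$, there are at least five components. By Lemmas~\ref{lem:good} and~\ref{lem:chain}, we can chain $u$ with good paths of these components.

Write the result as $P_1,\dots,P_k$, where $k\ge6$, and let $s$ and $t$ be its first and last vertices. For $1\le i<k$, let $a_i$ be the last vertex of $P_i$ and $b_i$ the first vertex of $P_{i+1}$. At most two indices have $b_i\in N(s)$, and at most two have $a_i\in N(t)$. There are at least five indices, so for some $i$ both $sb_i$ and $ta_i$ are free. Replace the junction $a_ib_i$ by these two edges. The result is a tour of free edges that contains each $P_j$ as a segment.

\medskip
In both cases the construction uses one good path for each branch, computed from those of its children, and at most one application of Fact~\ref{fact:reopen} to it. So it runs in polynomial time.
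\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convert}]
Any two branches of a tree are nested, are disjoint, or together cover $V$. Two pendant sets cannot cover $V$, so the pendant sets of $T$ form a laminar family.

Let $J$ be a minimum cost join for the odd degree vertices of $R$. By Fact~\ref{fact:join}, $c(J)\le c(x)/4$. The multigraph $G=R+J$ is Eulerian. For a pendant set $Q$, the number $d_G(Q)$ is even and at least $3$, so it is at least $4$. Lemma~\ref{lem:first} gives a tour $H$ with $c(H)\le c(R)+c(x)/4$ and $d_H(Q)\ge4$ for all pendant sets $Q$. Lemma~\ref{lem:second} gives a tour that is disjoint from $H$ and costs at most $2c(T)$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

The last ingredient is a bound on the cost of repairing the thin sets.

\begin{lemma}\label{lem:cover}
A cheapest set $C\subseteq E$ with $d_C(Q)\ge1$ for every thin set $Q$ can be found in polynomial time, and it satisfies $c(C)\le\frac{2}{11}\,c(x)$.
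\end{lemma}

We first show how the theorem follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the objects built by Algorithm~\ref{alg}. For $i=1,2$, the multigraph $R_i=(B\setminus T_i)+C_i$ contains $T_{3-i}$, so it is connected. Let $Q$ be a pendant set of $T_i$. If $Q$ is not thin, then
\[
d_{R_i}(Q)\ge d_B(Q)-1\ge3.
\]
If $Q$ is thin, then $i=1$ by Lemma~\ref{lem:align}. In this case $B\setminus T_1$ has two edges in $\delta(Q)$, and $C_1$ has at least one. So again $d_{R_i}(Q)\ge3$.

By Theorem~\ref{thm:convert}, the tours $H_i$ and $H_i'$ are edge-disjoint and
\[
c(H_i)+c(H_i')\le 2c(T_i)+c(R_i)+\frac{c(x)}4=c(B)+c(T_i)+c(C_i)+\frac{c(x)}4 .
\]
We have $c(T_1)+c(T_2)\le c(B)\le c(x)$. Also $c(C_2)=0$, and $c(C_1)\le\frac2{11}c(x)$ by Lemma~\ref{lem:cover}. The cheaper of the two pairs costs at most their average, which is at most
\[
\Big(1+\frac12+\frac1{11}+\frac14\Big)\,c(x)=\frac{81}{44}\,c(x).
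\]
Taking $x$ to be an optimal solution of~\eqref{eq:lp} gives the approximation ratio.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Let $\cQ$ be the family of thin sets, and assume that it is nonempty. By Lemma~\ref{lem:thin}, its members are disjoint sets of size three. Some vertex lies in none of them, for instance the outer end of an edge of $B$ leaving a thin set.

In the complete graph, contract each thin set to a single vertex and contract all remaining vertices to a vertex $\rho$. Delete loops and keep parallel edges. Then add a new vertex $\rho'$ and an edge $\rho\rho'$ of cost $0$. The edge covers of this multigraph are exactly the sets $C\cup\{\rho\rho'\}$ in which $C$ has an edge leaving every thin set. So $C$ can be found by computing a minimum cost edge cover.

Put $z_{\rho\rho'}=1$, and put $z_e=\frac2{11}x_e$ on all other edges. Then $c(z)\le\frac2{11}c(x)$, and it suffices to verify the hypothesis of Proposition~\ref{prop:cover}.

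First let $W\subseteq\cQ$ have $w\ge1$ members, and let $X\subsetneq V$ be their union. The edges of the contracted multigraph that meet $W$ have total $x$-value
\[
\frac12\Big(\sum_{Q\in W}x(\delta(Q))+x(\delta(X))\Big).
\]
By Fact~\ref{fact:six}, this is at least $6$ if $w=1$, and at least $3w+2$ in general. Their total $z$-value is therefore at least $1$ if $w\le2$. If $w\ge3$, it is at least
\[
\frac{2}{11}(3w+2)\ge\frac{w+1}2\ge\Big\lceil\frac w2\Big\rceil .
\]
Finally, adding $\rho$, $\rho'$ or both to a possibly empty set $W\subseteq\cQ$ raises $\lceil|W|/2\rceil$ by at most $1$. The edge $\rho\rho'$ meets the enlarged set, does not meet $W$, and has value $1$. So the hypothesis holds for every vertex set.
\end{proof}

\end{document}
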